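\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{claim}{\textit{Claim}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\define}[1]{\textit{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dens}{d}
\DeclareMathOperator{\lowerdens}{\underline{\dens}}
\DeclareMathOperator{\upperdens}{\overline{\dens}}

\begin{document}

\title{Infinite Sumsets and Sets of Critical Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kousek and Radi\'c, every set of positive integers with lower density greater than $3/4$ contains $B+B$ for some infinite set $B$.
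Li and Su asked which sublinear functions $g$ allow this hypothesis to be weakened to $|A \cap [1,N]| \ge 3N/4 + g(N)$ for all large $N$, and showed that a function growing slightly faster than $\log N$ does not.
We prove that no sublinear function does.
The same holds for shifted sumsets $B+B+t$ at their critical density $1/2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

By an \define{infinite sumset} we mean a set of the form
\begin{equation*}
B+B = \{ b + b' \,:\, b,b' \in B \}
\end{equation*}
where $B$ is an infinite subset of $\N = \{1,2,\dots\}$.
For $A \subset \N$ write $A(N) = |A \cap [1,N]|$.
The \define{lower density} and \define{upper density} of $A$ are
\begin{equation*}
\lowerdens(A) = \liminf_{N \to \infty} \frac{A(N)}{N}
\qquad\text{and}\qquad
\upperdens(A) = \limsup_{N \to \infty} \frac{A(N)}{N},
\end{equation*}
and when they agree their common value is the \define{density} $\dens(A)$.
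If the sums $b+b$ are left out and a shift is allowed, then any positive density is enough to produce an infinite sumset, as Erd\H{o}s had conjectured.

\begin{theorem}[Kra, Moreira, Richter and Robertson, \cite{KMRR24}]
If $A \subset \N$ has $\upperdens(A) > 0$, then there are an infinite set $B \subset \N$ and an integer $t$ such that $b+b'+t \in A$ for all distinct $b,b'$ in $B$.
\end{theorem}

The sums $b+b$ change the problem.
When $b$ is much larger than $b'$, the numbers $b+b'$ and $2b$ differ by a factor close to $2$, so a set that omits every other dyadic interval will rarely contain both.
The densities needed to overcome this obstruction are known exactly.

\begin{theorem}[Kousek and Radi\'c, \cite{KR25}]
\label{thm:KR}
Let $A$ be a subset of $\N$.
\begin{enumerate}
\item If $\lowerdens(A) > 3/4$ or $\upperdens(A) > 5/6$, then $A$ contains an infinite sumset.
\item If $\lowerdens(A) > 1/2$ or $\upperdens(A) > 2/3$, then $A$ contains $B+B+t$ for some infinite $B \subset \N$ and some $t \in \{0,1\}$.
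\end{enumerate}
None of the four constants can be lowered.
\end{theorem}

A set of lower density exactly $3/4$ may still have many more than $3N/4$ elements in every long initial interval.
One can therefore ask how large this surplus has to be before an infinite sumset appears.

\begin{definition}
A function $g : \N \to \R$ is \define{forcing} if every set $A \subset \N$ that satisfies
\begin{equation}
\label{eqn:surplus}
A(N) \ge \frac{3N}{4} + g(N)
\end{equation}
for all sufficiently large $N$ contains an infinite sumset.
\end{definition}

Theorem~\ref{thm:KR} says that $g(N) = \epsilon N$ is forcing for every $\epsilon > 0$.
To our knowledge, the strongest result in the opposite direction is the following recent one.

\begin{theorem}[Li and Su, \cite{LS26}]
There is a function $\psi$ tending to infinity such that $\psi(N) \log N$ is not forcing.
\end{theorem}

Li and Su leave open the problem of deciding which functions $g(N) = o(N)$ are forcing.
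Our main result solves it: there are none.

\begin{theorem}
\label{thm:main}
For every function $g : \N \to \R$ with $g(N) = o(N)$ there is a set $A \subset \N$ of density $3/4$ that satisfies \eqref{eqn:surplus} for all sufficiently large $N$ and contains no infinite sumset.
\end{theorem}

For instance, neither $\sqrt{N}$ nor $N/\log\log N$ is forcing.
The same construction gives the corresponding statement for shifted sumsets.

\begin{theorem}
\label{thm:shifted}
For every function $g : \N \to \R$ with $g(N) = o(N)$ there is a set $C \subset \N$ of density $1/2$ such that
\begin{equation*}
C(N) \ge \frac{N}{2} + g(N)
\end{equation*}
for all sufficiently large $N$, and such that $B+B+t \not\subset C$ for every infinite $B \subset \N$ and every $t \in \Z$.
\end{theorem}

Together with Theorem~\ref{thm:KR}, Theorem~\ref{thm:main} yields a dichotomy.

\begin{corollary}
\label{cor:dichotomy}
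Let $g : \N \to \R$ be such that $g(N)/N$ converges.
Then $g$ is forcing if and only if the limit is positive.
\end{corollary}

Our sets are unions of residue classes restricted to alternate dyadic intervals, with a short margin deleted at the end of each interval.
The use of alternate dyadic intervals to avoid infinite sumsets goes back to Hindman \cite{Hin79a}.
The extremal examples in \cite{KR25} use it together with such margins, and reach lower density $3/4$ by letting the choice between even and odd dyadic intervals depend on a residue class.
We record this choice as a sign $\phi(n) \in \{-1,1\}$.
We show that no infinite sumset appears provided $\phi(2n) = \phi(n)$ and $\phi$ is periodic on each of infinitely many layers, which are cut out by sparser and sparser progressions.
Making a separate modification along each of a sequence of increasingly sparse progressions is also the device behind E.~Straus's set of large density containing no shifted finite sums set (see \cite[Theorem~11.6]{Hin79b} or \cite[Theorem~2.20]{BBHS06}).

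The surplus comes from the freedom left in these two conditions.
Modulo $2^M-1$, small odd numbers lie in distinct orbits of the doubling map.
We can therefore prescribe $\phi$ on the odd numbers in as long an initial piece of each layer as we wish, and we do so in the way that maximizes the counting function.
Each layer then supplies a surplus proportional to $N$ until the next, thinner layer is able to take over.
To ensure that a layer never causes a deficit proportional to $N$ afterwards, we make $\phi$ antisymmetric on it.

In Section~\ref{sec:Preliminaries} we collect three elementary facts about doubling and periodic functions.
Section~\ref{sec:avoid} describes a family of sets that contain no infinite sumset and computes their counting functions.
In Section~\ref{sec:surplus} we find a member of this family with a prescribed surplus and deduce the results stated above.
The only outside result used in the proofs is Theorem~\ref{thm:KR}, which is needed for one direction of Corollary~\ref{cor:dichotomy}.

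\section{Preliminaries}
\label{sec:Preliminaries}

From now on logarithms are to base $2$.

\subsection{Doubling modulo \texorpdfstring{$2^M-1$}{2\^{}M-1}}

Throughout this subsection $M \ge 3$ is an odd integer and $Q = 2^M-1$.
Since $2^M \equiv 1 \pmod Q$, the residue of $2^j$ modulo $Q$ makes sense for every $j \in \Z$ and depends only on $j$ modulo $M$.

\begin{lemma}
\label{lem:antisymmetric}
There is a function $\psi : (\Z/Q\Z) \setminus \{0\} \to \{-1,1\}$ such that $\psi(2x) = \psi(x)$ and $\psi(-x) = -\psi(x)$ for all $x$.
\end{lemma}
\begin{proof}
Doubling permutes the non-zero residues, and negation permutes the orbits of this permutation.
Suppose that $x$ and $-x$ lie in the same orbit, say $2^j x = -x$.
Applying this relation $M$ times gives $x = 2^{jM}x = (-1)^M x = -x$.
As $Q$ is odd, this forces $x = 0$.
Thus negation groups the orbits into pairs, and we let $\psi$ equal $1$ on one orbit of each pair and $-1$ on the other.
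\end{proof}

\begin{lemma}
\label{lem:separation}
Let $u$ and $u'$ be odd positive integers smaller than $2^{M/2-2}$.
If $u' \equiv s 2^j u \pmod Q$ for some $s \in \{-1,1\}$ and $j \in \Z$, then $s = 1$ and $u' = u$.
\end{lemma}
\begin{proof}
We may reduce $j$ modulo $M$ so that $|j| \le M/2$.
Interchanging $u$ and $u'$ if necessary, we may also assume that $j \ge 0$.
Then
\begin{equation*}
|u' - s2^j u| < 2^{M/2-2} + 2^{M-2} < Q,
\end{equation*}
so $u' = s2^j u$ as integers.
Since $u'$ is positive and odd, $s = 1$ and $j = 0$.
\end{proof}

\subsection{Antisymmetric periodic functions}

Call $F : \Z \to \R$ \define{antisymmetric} if $F(-n) = -F(n)$ for all $n$.

\begin{lemma}
\label{lem:cancellation}
Let $F : \Z \to \R$ be antisymmetric with an odd period $Q$.
For every bounded interval $J$ we have
\begin{equation*}
\Bigg| \sum_{\substack{u \in J \\ u \text{ odd}}} F(u) \Bigg| \le \sum_{n=1}^{Q} |F(n)|.
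\end{equation*}
\end{lemma}
\begin{proof}
Any $Q$ consecutive odd integers represent each residue modulo $Q$ exactly once, so by antisymmetry $F$ sums to zero over them.
After discarding as many such blocks as possible, the odd integers that remain in $J$ represent distinct residues.
\end{proof}

\section{Sets containing no infinite sumset}
\label{sec:avoid}

Put
\begin{equation*}
\tau(n) = (-1)^{\lfloor \log n \rfloor}
\qquad\text{and}\qquad
W = \N \cap \bigcup_{k \ge 1} [2^k - k, 2^k).
\end{equation*}
Thus $\tau$ is constant on each interval $[2^{k-1},2^k)$ and satisfies $\tau(2n) = -\tau(n)$.
The set $W$ consists of the margins.
Since $2^k - k \ge 2^{k-1}$, the $k$th margin meets $[1,N]$ only if $k \le \log N + 1$, and hence
\begin{equation}
\label{eqn:margin}
W(N) \le (\log N + 1)^2.
\end{equation}

\begin{definition}
A \define{tower} is a sequence $1 = Q_0 < Q_1 < Q_2 < \cdots$ of odd integers in which each term divides the next.
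Its \define{layers} are the sets
\begin{equation*}
S_h = \{ n \in \N \,:\, Q_h \mid n \text{ and } Q_{h+1} \nmid n \}, \qquad h \ge 0.
\end{equation*}
\end{definition}

The layers partition $\N$.
Whether $n$ belongs to $S_h$ depends only on $n$ modulo $Q_{h+1}$, and $n \in S_h$ if and only if $2n \in S_h$.

\begin{definition}
\label{def:admissible}
A function $\phi : \N \to \{-1,1\}$ is \define{admissible} for a given tower if
\begin{enumerate}
\item\label{adm:doubling} $\phi(2n) = \phi(n)$ for all $n \in \N$, and
\item\label{adm:periodic} for every $h \ge 0$ we have $\phi(n) = \phi(n')$ whenever $n,n' \in S_h$ and $n \equiv n' \pmod{Q_{h+2}}$.
\end{enumerate}
With such a function we associate the sets
\begin{equation*}
C_\phi = \{ n \in \N \setminus W \,:\, \phi(n) = -\tau(n) \}
\qquad\text{and}\qquad
A_\phi = (2\N - 1) \cup 2C_\phi,
\end{equation*}
where $2C_\phi = \{ 2n : n \in C_\phi \}$.
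\end{definition}

\begin{proposition}
\label{prop:avoid}
If $\phi$ is admissible, then $A_\phi$ contains no infinite sumset.
Moreover, $C_\phi$ contains no set $B+B+t$ with $B \subset \N$ infinite and $t \in \Z$.
\end{proposition}
\begin{proof}
Suppose that $B+B \subset A_\phi$ for an infinite set $B \subset \N$.
By the pigeonhole principle and a diagonal argument, we may pass to an infinite subset of $B$ with the following properties: all its members have the same parity, $\phi$ takes a constant value $\epsilon$ on it, and for each $j$ there is an integer $r_j$ such that all but finitely many of its members are congruent to $r_j$ modulo $Q_j$.
We again denote this subset by $B$.

For $b \in B$ we have $2b \in A_\phi$, so $b \in C_\phi$.
Thus $\tau(b) = -\epsilon$ and $b \notin W$.
Fix $b' \in B$, and let $b \in B$ lie in $[2^{k-1},2^k)$ for some $k \ge b'$.
As $b \notin W$ we have $b < 2^k - k$, so $b+b'$ also lies in $[2^{k-1},2^k)$ and $\tau(b+b') = -\epsilon$.
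Now every even member $n$ of $A_\phi$ satisfies
\begin{equation*}
\phi(n) = \phi(n/2) = -\tau(n/2) = \tau(n),
\end{equation*}
and $b+b'$ is such a member.
We have shown that, for each $b' \in B$,
\begin{equation}
\label{eqn:opposite}
\phi(b+b') = -\epsilon \quad \text{for all sufficiently large } b \in B.
\end{equation}
We contradict this in each of two cases.

Suppose first that $Q_j \mid r_j$ for every $j$.
Take any $b' \in B$, and let $S_h$ be the layer containing it.
Every sufficiently large $b \in B$ is divisible by $Q_{h+2}$, so $b+b'$ lies in $S_h$ and is congruent to $b'$ modulo $Q_{h+2}$.
Hence $\phi(b+b') = \phi(b') = \epsilon$, contrary to \eqref{eqn:opposite}.

Otherwise, let $h \ge 0$ be the least index with $Q_{h+1} \nmid r_{h+1}$.
Then all but finitely many members of $B$ lie in $S_h$ and are congruent to $r_{h+2}$ modulo $Q_{h+2}$.
Let $b'$ and $b$ be two such members.
We have $2b \in S_h$ and $b+b' \equiv 2b \pmod{Q_{h+2}}$, so $b+b' \in S_h$ and
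\begin{equation*}
\phi(b+b') = \phi(2b) = \phi(b) = \epsilon.
\end{equation*}
Since $b$ can be taken arbitrarily large, this also contradicts \eqref{eqn:opposite}.

For the second assertion, suppose that $B+B+t \subset C_\phi$ with $B$ infinite.
Then $B' = \{ 2b+t : b \in B \} \cap \N$ is infinite and $B'+B' \subset 2C_\phi \subset A_\phi$, which we have just ruled out.
\end{proof}

The margins cannot be omitted from Definition~\ref{def:admissible}.

\begin{example}
The constant function $\phi = 1$ is admissible for every tower.
Without the margins, $A_\phi$ would contain every even number in $\bigcup_{i \ge 1} [4^i, 2 \cdot 4^i)$.
It would then contain $B+B$ for $B = \{ 4^i - 1 : i \in \N \}$.
\end{example}

We turn to the size of $C_\phi$.
Define the \define{bias} of $\phi$ by
\begin{equation*}
D_\phi(N) = -\sum_{n=1}^N \phi(n)\tau(n).
\end{equation*}
Exactly $(N + D_\phi(N))/2$ of the integers in $[1,N]$ satisfy $\phi(n) = -\tau(n)$, so \eqref{eqn:margin} gives
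\begin{equation}
\label{eqn:count}
\left| C_\phi(N) - \frac{N + D_\phi(N)}{2} \right| \le (\log N + 1)^2.
\end{equation}
The next lemma expresses the bias through the values of $\phi$ at odd numbers.
Let $I_N$ be the set of odd integers in
\begin{equation}
\label{eqn:IN}
\bigcup_{j \ge 0} \left( \frac{N}{2^{2j+1}}, \frac{N}{2^{2j}} \right].
\end{equation}

\begin{lemma}
\label{lem:chains}
If $\phi : \N \to \{-1,1\}$ satisfies $\phi(2n) = \phi(n)$ for all $n$, then
\begin{equation*}
D_\phi(N) = -\sum_{u \in I_N} \phi(u)\tau(u).
\end{equation*}
\end{lemma}
\begin{proof}
Write each $n \le N$ as $2^v u$ with $u$ odd, so that $\phi(n)\tau(n) = (-1)^v \phi(u)\tau(u)$.
If $N/2^{i+1} < u \le N/2^i$, then $v$ ranges over $0,\dots,i$.
The sum of $(-1)^v$ over this range is $1$ when $i$ is even and $0$ when $i$ is odd.
\end{proof}

\section{Sets with a prescribed surplus}
\label{sec:surplus}

By Lemma~\ref{lem:chains} the bias is largest when $\phi(u) = -\tau(u)$ for every odd $u$.
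We now show that an admissible function can make this choice on an arbitrarily long initial piece of each layer, at a small cost elsewhere.

\begin{proposition}
\label{prop:bias}
Let $f : \N \to \R$ satisfy $f(N) = o(N)$.
Then there are a tower and an admissible function $\phi$ such that $D_\phi(N) \ge f(N)$ for all sufficiently large $N$ and $D_\phi(N) = o(N)$.
\end{proposition}
\begin{proof}
Put
\begin{equation*}
e(N) = 4\sqrt{N}(\log N + 1)^2
\qquad\text{and}\qquad
f_1(N) = |f(N)| + e(N) + 2,
\end{equation*}
and note that $f_1(N) = o(N)$.

We first choose the tower.
It will have the form $Q_h = 2^{M_h} - 1$ with $M_h$ odd, and we construct it together with an increasing sequence of positive integers $T_0 < T_1 < \cdots$.
Let $M_0 = 1$ and $M_1 = 3$.
Suppose that $h \ge 0$ and that $M_{h+1}$ has been defined.
Choose $T_h$, larger than the terms already chosen, so that
\begin{equation}
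\label{eqn:chooseT}
T_h \ge Q_{h+1}^2
\qquad\text{and}\qquad
f_1(N) \le \frac{N}{5Q_{h+1}} \quad \text{for all } N \ge T_h.
\end{equation}
Then let $M_{h+2} > M_{h+1}$ be an odd multiple of $M_{h+1}$ so large that
\begin{equation}
\label{eqn:chooseM}
L_h := 2^{M_{h+2}/2 - 2} \ge (4 M_{h+2} T_h)^2.
\end{equation}
In particular $T_h < L_h$.
Since $M_h \mid M_{h+1}$ and $M_{h+1} \ge 3M_h$, we have $Q_h \mid Q_{h+1}$ and $Q_{h+1} \ge 7Q_h$, so the $Q_h$ form a tower.
It also follows that $T_h \ge 2^{h+1}$.
Hence at most $\log N$ indices $h$ satisfy $T_h < N$.

Next we define $\phi$ one layer at a time.
Fix $h \ge 0$, and let
\begin{equation*}
\widetilde{S}_h = \{ n \in \Z \,:\, Q_h \mid n \text{ and } Q_{h+1} \nmid n \}.
\end{equation*}
Take the function given by Lemma~\ref{lem:antisymmetric} for the modulus $Q_{h+1}$.
Let $\psi_h : \Z \to \{-1,0,1\}$ agree with it on $\widetilde{S}_h$ and vanish elsewhere.
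Then $\psi_h$ is antisymmetric, has period $Q_{h+1}$, and satisfies $\psi_h(2n) = \psi_h(n)$.

Let $U_h$ be the set of odd numbers in $S_h \cap [1,T_h]$.
Let $E_h$ be the set of $n \in \Z$ that can be written as
\begin{equation}
\label{eqn:representation}
n \equiv s 2^j u \pmod{Q_{h+2}}
\qquad\text{with } s \in \{-1,1\},\ j \in \Z,\ u \in U_h.
\end{equation}
The set $E_h$ is contained in $\widetilde{S}_h$ and is a union of at most $2M_{h+2}T_h$ residue classes modulo $Q_{h+2}$.
It is symmetric about $0$, and it contains $n$ if and only if it contains $2n$.
Since $T_h < L_h$, Lemma~\ref{lem:separation} shows that $s$ and $u$ in \eqref{eqn:representation} are determined by $n$.
We may therefore define
\begin{equation*}
\phi_h(n) =
\begin{cases}
-s\,\tau(u) & \text{if $n \in E_h$ is written as in \eqref{eqn:representation},}\\
\psi_h(n) & \text{if $n \notin E_h$.}
\end{cases}
\end{equation*}
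The function $\phi_h$ takes the values $\pm 1$ on $\widetilde{S}_h$ and vanishes elsewhere.
It is antisymmetric, has period $Q_{h+2}$, and satisfies $\phi_h(2n) = \phi_h(n)$.
Consequently the function $\phi : \N \to \{-1,1\}$ that agrees with $\phi_h$ on $S_h$ for every $h$ is admissible.
By construction
\begin{equation}
\label{eqn:greedy}
\phi(u) = -\tau(u) \quad \text{for all } u \in U_h.
\end{equation}

Beyond $T_h$ the values of $\phi_h$ almost cancel.

\begin{claim}
If $T_h < N$ and $J$ is an interval contained in $(T_h,N]$, then
\begin{equation*}
\Bigg| \sum_{\substack{u \in J \\ u \text{ odd}}} \phi_h(u) \Bigg| \le 2\sqrt{N}.
\end{equation*}
\end{claim}

To see this, write $\phi_h = \psi_h + (\phi_h - \psi_h)$.
By Lemma~\ref{lem:cancellation} and \eqref{eqn:chooseT}, the contribution of $\psi_h$ has absolute value at most $Q_{h+1} \le \sqrt{T_h} \le \sqrt{N}$.
The function $\phi_h - \psi_h$ is antisymmetric, has period $Q_{h+2}$, is bounded by $2$, and is supported on $E_h$.
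If $N < L_h$ it contributes nothing: by Lemma~\ref{lem:separation}, an odd positive member of $E_h$ that is smaller than $L_h$ belongs to $U_h$, and so is at most $T_h$.
If $N \ge L_h$, then by Lemma~\ref{lem:cancellation} and \eqref{eqn:chooseM} its contribution has absolute value at most
\begin{equation*}
4M_{h+2}T_h \le \sqrt{L_h} \le \sqrt{N}.
\end{equation*}
The claim follows.

We can now estimate the bias.
By Lemma~\ref{lem:chains} and \eqref{eqn:greedy},
\begin{equation*}
D_\phi(N) = \sum_{h \ge 0} |U_h \cap I_N| \;-\; \sum_{h \,:\, T_h < N} \; \sum_{\substack{u \in I_N \\ u > T_h}} \phi_h(u)\tau(u).
\end{equation*}
At most $\log N + 1$ of the intervals in \eqref{eqn:IN} contain an integer, and each of these splits into at most two intervals on which $\tau$ is constant.
By the claim, the innermost sum above therefore has absolute value at most $4\sqrt{N}(\log N + 1)$.
There are at most $\log N$ such sums, so
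\begin{equation}
\label{eqn:biasEstimate}
\Bigg| D_\phi(N) - \sum_{h \ge 0} |U_h \cap I_N| \Bigg| \le e(N).
\end{equation}

Let $N > T_0$, and let $h \ge 1$ be the index with $T_{h-1} < N \le T_h$.
Every odd member of $S_h \cap (N/2,N]$ belongs to $U_h \cap I_N$.
For odd $Q$, the number of odd multiples of $Q$ in $(N/2,N]$ differs from $N/(4Q)$ by at most $1$.
Hence
\begin{equation*}
|U_h \cap I_N|
\ge \frac{N}{4Q_h} - \frac{N}{4Q_{h+1}} - 2
\ge \frac{N}{5Q_h} - 2
\ge f_1(N) - 2,
\end{equation*}
where we used $Q_{h+1} \ge 7Q_h$ and then \eqref{eqn:chooseT} for the index $h-1$.
Together with \eqref{eqn:biasEstimate} this gives $D_\phi(N) \ge |f(N)|$ for all $N > T_0$.

Finally, fix $H \in \N$.
The sets $U_h$ with $h \ge H$ are disjoint and consist of multiples of $Q_H$, so \eqref{eqn:biasEstimate} also gives
\begin{equation*}
|D_\phi(N)| \le T_0 + \cdots + T_{H-1} + \frac{N}{Q_H} + e(N).
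\end{equation*}
Dividing by $N$, and letting first $N$ and then $H$ tend to infinity, we obtain $D_\phi(N) = o(N)$.
\end{proof}

The results stated in the introduction follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:shifted}]
Let $\phi$ be given by Proposition~\ref{prop:bias} for the function
\begin{equation*}
f(N) = 2g(N) + 2(\log N + 1)^2.
\end{equation*}
By \eqref{eqn:count}, the set $C_\phi$ has density $1/2$ and satisfies $C_\phi(N) \ge N/2 + g(N)$ for all sufficiently large $N$.
By Proposition~\ref{prop:avoid} it contains no shift of an infinite sumset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $g_1(n) = \max\{ g(2n), g(2n+1) \}$, so that $g_1(n) = o(n)$.
The preceding proof, applied to $g_1$, provides an admissible $\phi$ such that $\dens(C_\phi) = 1/2$ and $C_\phi(n) \ge n/2 + g_1(n)$ for all sufficiently large $n$.
Writing $n = \lfloor N/2 \rfloor$, we have
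\begin{equation*}
A_\phi(N) = (N - n) + C_\phi(n).
\end{equation*}
Thus $\dens(A_\phi) = 3/4$, and for all sufficiently large $N$
\begin{equation*}
A_\phi(N) \ge N - \frac{n}{2} + g_1(n) \ge \frac{3N}{4} + g(N).
\end{equation*}
By Proposition~\ref{prop:avoid}, the set $A_\phi$ contains no infinite sumset.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
If the limit is positive, then every set satisfying \eqref{eqn:surplus} for all sufficiently large $N$ has lower density greater than $3/4$, and Theorem~\ref{thm:KR} applies.
Otherwise $\max\{g(N),0\} = o(N)$, and Theorem~\ref{thm:main} applied to this function shows that $g$ is not forcing.
\end{proof}

Our construction does not address the upper density thresholds in Theorem~\ref{thm:KR}.
Indeed, Lemma~\ref{lem:chains} gives $D_\phi(N) \le |I_N| = N/3 + O(\log N)$, so $A_\phi(N) \le 5N/6 + O(\log N)$ for every admissible $\phi$.
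We do not know whether there is a function $g(N) = o(N)$ such that every set $A$ with $A(N) \ge 5N/6 + g(N)$ for infinitely many $N$ contains an infinite sumset.

\end{document}
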